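# Exact results for the spin asymmetry of four-jet production in polarized proton-proton collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the longitudinal spin-spin asymmetry $\hat a_{LL}$ of $gg\to gggg$ analytically, at tree level and with exact color. The twenty amplitudes with three negative helicities are encoded in one real traceless $3\times3$ matrix per color ordering. Its spectrum gives a sharp bound on these amplitudes and an event-by-event lower bound on $\hat a_{LL}$. In particular, $\hat\sigma(+-)/\hat\sigma(++)$ never exceeds $17/4$ times the two-jet ratio at the polar angle of the jet nearest the beam. For two perpendicular dijets transverse to the beam we obtain $\hat a_{LL}$ in closed form: it exceeds $7/9$, and equals $0.8747\ldots$ at equal energies. Unlike the two- and three-jet asymmetries, it can remain as large as $49/81$ across an arbitrarily wide rapidity interval.

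---

Jet production in polarized $pp$ collisions at RHIC has become a principal source of information on the gluon helicity distribution [1]. Its analyzing power comes from the spin dependence of the hard scattering. For $gg\to gg$ at center-of-mass angle $\theta$ one has [2]

$$
\hat a^{(2)}_{LL}(\theta)=\frac{1-R(\cos\theta)}{1+R(\cos\theta)},\qquad R(\beta)=\frac{1+6\beta^2+\beta^4}{8},\tag{1}
$$

which is $7/9$ at $90^\circ$. Polarized one- and two-jet cross sections are known at next-to-leading order and have been matched to parton showers [3]. Three-jet asymmetries were studied in Ref. [4].

Four-jet production was examined by Fraser, Fraser and Robinett [5]. They integrated the $gg\to gggg$ matrix elements numerically for isolated jets with $|\eta|\le0.8$ and estimated $\langle\hat a_{LL}\rangle\sim0.8$. Such evaluations are now routine, but we know of no analytic bound on the four-jet asymmetry. The obstacle is that six gluons have amplitudes which are not of the maximally helicity-violating (MHV) Parke-Taylor form [6]. These amplitudes are known exactly [7,8], but the usual simplifications of their squares [9] carry no error bound. Ganguly [10] has recently bounded the effect of subleading color for each helicity configuration. The asymmetry requires, in addition, a comparison of *different* helicity configurations.

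In this note we supply that comparison. It leads to an exact formula, Eqs. (4) and (10), a lower bound valid throughout phase space, Eq. (14), and a uniform bound, Eq. (15). We then evaluate the formula in two regimes, Eqs. (19) and (20).

We take all momenta outgoing, label the beams $a,b$ and the jets $1,\dots,4$, and write $s_I=(\sum_{i\in I}p_i)^2$. No gluon is soft and no two are collinear. In units $\hat s=1$ let

$$
x_i=-s_{bi},\quad y_i=-s_{ai},\quad z_{ij}=s_{ij},\quad \tau_i=s_{abi},\quad t_{ij}=-s_{bij}=x_i+x_j-z_{ij}.
$$

All of these are positive. In the partonic center-of-mass frame, $e_i=x_i+y_i$ is the jet energy divided by the beam energy, and $x_i-y_i=e_i\cos\theta_i$. Momentum conservation gives $\sum x_i=\sum y_i=\sum_{i<j}z_{ij}=1$ and $\sum_{j\ne i}z_{ij}=e_i$.

There are 60 color orderings $\gamma$, up to rotation and reversal. When a single ordering is discussed we relabel it $(123456)$. Apart from a constant, the exact $SU(N)$ color sum is [7,8]

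$$
A^\dagger CA=\sum_\gamma|A_\gamma|^2+\frac{2}{N^2}\sum_\gamma\sum_{\gamma'\sim\gamma}A_\gamma^*A_{\gamma'} .\tag{2}
$$

The three partners $\gamma'$ of $(123456)$ are the orderings that share no adjacent pair with it: $(135264)$, $(136425)$ and $(142635)$. Let $P_\gamma=1/(\langle12\rangle\cdots\langle61\rangle)$, so that $|P_\gamma|^2=1/S_\gamma$ with $S_\gamma=s_{12}s_{23}\cdots s_{61}$. We use two results of Ref. [10], valid for real momenta:

$$
P^\dagger CP\ge P^\dagger P,\qquad A^\dagger CA\le\Big(1+\frac4{N^2}\Big)A^\dagger A\quad\text{for any helicities.}\tag{3}
$$

The first is proved there by an exact computer-assisted sum of squares. The second follows from the Kleiss-Kuijf relations.

If $I$ is the set of negative helicities, define $F_I$ by $A^\dagger CA=s_I^4F_I\,P^\dagger CP$. The Parke-Taylor formula says that $F_I=1$ when $|I|=2$ or $4$. Dropping a common factor, the cross sections for equal and opposite beam helicities are

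$$
\begin{aligned}
\hat\sigma(++)&=Z+\sum_i\tau_i^4F_{abi},\qquad Z\equiv1+\sum_{i<j}z_{ij}^4,\\
\hat\sigma(+-)&=\sum_i(x_i^4+y_i^4)+\sum_{i<j}t_{ij}^4F_{bij}.
\end{aligned}\tag{4}
$$

The asymmetry is $\hat a_{LL}=(1-r)/(1+r)$, where $r=\hat\sigma(+-)/\hat\sigma(++)$.

To find the ten remaining factors $F_I$, we attach a unit three-vector to every triple of gluons. Write $p_i=\varepsilon_i\lambda_i\lambda_i^\dagger$, where $\varepsilon_i$ is the sign of the energy, so that $[ji]=\varepsilon_i\varepsilon_j\langle ij\rangle^*$. On $\mathbb C^6$, with basis $\mathsf e_i$, take the form $(\psi,\psi')=\sum\varepsilon_i\psi_i^*\psi_i'$, of signature $(4,2)$. By momentum conservation, the two spinor components of $(\varepsilon_i\lambda_i^*)$ span a null plane. Its orthogonal complement is $V=\{\psi:\sum\psi_i\lambda_i=0\}$. The quotient of $V$ by the null plane is therefore a two-dimensional space with a positive definite inner product.

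For $J=\{i,j,k\}$, the Schouten identity shows that

$$
\psi_J=\langle jk\rangle\mathsf e_i+\langle ki\rangle\mathsf e_j+\langle ij\rangle\mathsf e_k
$$

lies in $V$. Its squared norm is $\varepsilon_Js_J=|s_J|$, where $\varepsilon_J=\varepsilon_i\varepsilon_j\varepsilon_k$. Write the projector onto $\psi_J$ in the quotient as $\frac12(1+\mathbf m_J\cdot\boldsymbol\sigma)$, with $\mathbf m_J$ a real unit vector. Complementary triples $J,\bar J$ give orthogonal vectors $\psi$, and triples sharing one gluon have an inner product with a single term. Hence

$$
\mathbf m_{\bar J}=-\mathbf m_J,\qquad \mathbf m_{ijk}\cdot\mathbf m_{kln}=\frac{2s_{ij}s_{ln}}{s_{ijk}s_{kln}}-1 .\tag{5}
$$

These relations fix all scalar products of the $\mathbf m_J$.

Now fix cyclic orders $(i,j,k)$ for the positive helicities and $(i',j',k')$ for the negative ones. For $J=\{i',j,k\}$ put

$$
\alpha_J=-\alpha_{\bar J}=[jk]\langle j'k'\rangle[i|j+k|i'\rangle,
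$$

and put $\alpha_I=\alpha_{\bar I}=0$. In this notation the three helicity orderings tabulated by Mangano, Parke and Xu [8] all read

$$
A_\gamma=\frac1{S_\gamma}\sum_{\rm cyc}\Big(\frac{s_{34}s_{61}}{s_{123}}\,\alpha_{123}^2+s_{123}\,\alpha_{345}\,\alpha_{561}\Big),\tag{6}
$$

where the sum is over shifts of all labels by 0, 2 and 4. Directly from the definitions,

$$
(\psi_{\bar I},\psi_J)=\varepsilon_{\bar I}[i|j+k|i'\rangle,\qquad(\psi_J,\psi_I)=-\varepsilon_J[jk]\langle j'k'\rangle .
$$

Thus $-\alpha_J/(s_Is_J)$ is the off-diagonal element of the projector onto $\psi_J$, in the orthonormal basis along $\psi_{\bar I}$ and $\psi_I$. In other words,

$$
\alpha_J=-s_Is_J\,\mathbf v_I\cdot\mathbf m_J,\qquad \mathbf v_I=\tfrac12(\hat{\mathbf n}_1-i\hat{\mathbf n}_2),\tag{7}
$$

where $\hat{\mathbf n}_1,\hat{\mathbf n}_2$ are orthonormal, perpendicular to $\mathbf m_I$, and independent of the ordering.

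For the ordering $(123456)$ abbreviate $\mathbf m_{123},\mathbf m_{345},\mathbf m_{561}$ as $\mathbf m_1,\mathbf m_2,\mathbf m_3$. Define

$$
u_1=\frac{1+\mathbf m_2\cdot\mathbf m_3}{2}=\frac{s_{34}s_{61}}{s_{345}s_{561}}\in(0,1]
$$

and its cyclic images $u_2,u_3$. Set $U=u_1+u_2+u_3$, $c=\sqrt{u_1u_2u_3}$ and $\Theta=s_{123}s_{345}s_{561}$, so that $S_\gamma=c^2\Theta^2$. Since $\mathbf v_I^2=0$, inserting (7) into (6) gives

$$
A_\gamma=2s_I^2\,\mathbf v_I^{T}T_\gamma\mathbf v_I,\qquad T_\gamma=\frac{Q_\gamma}{c\,\Theta},\tag{8}
$$

with the real, symmetric, traceless matrix

$$
Q_\gamma=\frac1{2c}\Big[\sum_ku_k\mathbf m_k\mathbf m_k^T+\frac12\sum_{k\ne l}\mathbf m_k\mathbf m_l^T-(U-1)\mathbb 1\Big].\tag{9}
$$

The same matrix serves for all twenty choices of $I$. In the frame $(\hat{\mathbf n}_1,\hat{\mathbf n}_2,\mathbf m_I)$ we have $2\mathbf v_I^TT\mathbf v_I=\frac12(T_{11}-T_{22})-iT_{12}$. Squaring and using tracelessness gives, with $\mathbf m=\mathbf m_I$,

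$$
F_I=\frac1{P^\dagger CP}\sum_{\gamma,\gamma'}C_{\gamma\gamma'}\Big[\tfrac12{\rm tr}\,T_\gamma T_{\gamma'}-T_\gamma\mathbf m\cdot T_{\gamma'}\mathbf m+\tfrac14(\mathbf m\cdot T_\gamma\mathbf m)(\mathbf m\cdot T_{\gamma'}\mathbf m)\Big].\tag{10}
$$

The ten factors in (4) are thus the values of one quadrupole radiation pattern in ten directions.

The spectrum of $Q_\gamma$ is simple. Equation (9) gives $Q_\gamma\mathbf m_1=(c/u_1)(\mathbf m_2+\mathbf m_3)$ and its cyclic images. In the basis $\sqrt{u_k}\,\mathbf m_k$, therefore, $Q_\gamma$ is represented by

$$
\begin{pmatrix}0&\sqrt{u_3}&\sqrt{u_2}\\ \sqrt{u_3}&0&\sqrt{u_1}\\ \sqrt{u_2}&\sqrt{u_1}&0\end{pmatrix}.\tag{11}
$$

When the $\mathbf m_k$ are coplanar, $Q_\gamma$ and (11) still have the same eigenvalues by continuity.

Parts of this structure are familiar from $\mathcal N=4$ Yang-Mills theory [11]. Its Ward identities imply that five numbers fix all twenty amplitudes, the $u_k$ are its dual conformal cross ratios, and ${\rm tr}\,Q_\gamma^2=2U$ reproduces its state-summed squared amplitude. What we need beyond this is the reality of $Q_\gamma$ and its full spectrum.

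The quantity $|2\mathbf v_I^TQ_\gamma\mathbf v_I|$ is half the difference of the eigenvalues of a $2\times2$ principal block of $Q_\gamma$. It is therefore at most half the spread between the largest and smallest eigenvalues of (11). The squared spread is at most $2\,{\rm tr}\,Q_\gamma^2=4U$. The spread is also convex in the three entries of (11), and its values at the corners of the cube $[0,1]^3$ are $0$, $2$, $2\sqrt2$ and $3$. Consequently

$$
|A_\gamma(i^-j^-k^-)|^2\le\min\Big(\frac94,\,U_\gamma\Big)\frac{s_{ijk}^4}{s_{12}s_{23}\cdots s_{61}}\tag{12}
$$

for every placement of the three negative helicities.

The constant $9/4$ cannot be lowered. Take four jets of equal energy at $90^\circ$ to the beam, and let jets 1, 2 approach one direction and jets 3, 4 the opposite one. For the ordering $(a13b24)$, Eq. (5) gives $u_k\to1$, so $Q_\gamma\to3\mathbf m_1\mathbf m_1^T-\mathbb 1$. It also gives $\mathbf m_{b12}\cdot\mathbf m_1\to0$, so (12) is saturated for $I=\{b,1,2\}$.

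Combining (12) with (3), we find

$$
0\le F_I\le K\equiv\Big(1+\frac4{N^2}\Big)\frac{\sum_\gamma S_\gamma^{-1}\min(9/4,U_\gamma)}{\sum_\gamma S_\gamma^{-1}},\tag{13}
$$

and $K\le13/4$ for $N=3$. Equation (4) then yields, for every event,

$$
\boxed{\;\hat a_{LL}\ge\frac{1-B}{1+B},\qquad B=\frac{\sum(x_i^4+y_i^4)+K\sum t_{ij}^4}{1+\sum z_{ij}^4}\;}\tag{14}
$$

This shows why the asymmetry is large. The equal-helicity cross section contains the term $\hat s^4=1$. Every opposite-helicity term is the fourth power of a momentum transfer times a bounded coefficient, and the transfers share the fixed totals $\sum x_i=\sum y_i=1$ and $\sum t_{ij}=2$.

The bound can be made uniform. If all jets have $|\cos\theta_i|\le\beta$ in the partonic center-of-mass frame, then

$$
\boxed{\;\frac{\hat\sigma(+-)}{\hat\sigma(++)}\le(1+K)\,R(\beta)\le\frac{17}{4}\,R(\beta)\qquad(N=3).\;}\tag{15}
$$

At large $N$ the constant is $13/4$. No isolation or energy cut is needed. The resulting lower bound on $\hat a_{LL}$ holds for any average over such events, whatever the gluon distribution, scale or collider energy.

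To prove (15), write $x_i-y_i=\beta g_i$, with $|g_i|\le e_i$ and $\sum g_i=0$. For each of the three pairings $k=(ij|ln)$ of the jets, put

$$
\mu_k=z_{ij}+z_{ln},\qquad\kappa_k=1-\mu_k,\qquad\delta_k=g_i+g_j .
$$

Then $t_{ij}+t_{ln}=\kappa_k$ and $t_{ij}-t_{ln}=\beta\delta_k$, so

$$
8ZB=\sum_i(e_i^4+6\beta^2e_i^2g_i^2+\beta^4g_i^4)+K\sum_k(\kappa_k^4+6\beta^2\kappa_k^2\delta_k^2+\beta^4\delta_k^4).
$$

Since $2\kappa^2\delta^2\le\kappa^4+\delta^4$, it suffices to show, for $0\le K\le4$, that

$$
\sum e_i^4\le Z,\qquad\sum e_i^4+K\sum\kappa_k^4\le(1+K)Z,\qquad\sum\delta_k^4\le Z.\tag{16}
$$

For the first inequality, draw four pairs of jets independently, choosing $\{i,j\}$ with probability $z_{ij}$. The expected number of jets common to all four pairs is $\sum e_i^4$, and there are two common jets with probability $\sum z_{ij}^4$. Hence $Z-\sum e_i^4=\Pr_0$, the probability of no common jet. This step works for any number of jets. For three jets, where only Parke-Taylor amplitudes occur, it gives $r\le R(\beta)$.

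For the second, $\sum\kappa_k^4$ is the expected number of pairings from which nothing is drawn. It equals $Z+\Pr_1-\Pr_3$. Here $\Pr_3=12\mu_1\mu_2\mu_3$ is the probability that all three pairings are used, and $\Pr_1$ is the probability that only one is used, with both of its pairs occurring. Put $\pi_k=\sqrt{z_{ij}z_{ln}}\le\mu_k/2$. The Schouten identity gives $\pi_1\le\pi_2+\pi_3$, so $\pi_1^2\le\pi_2^2+\pi_3^2+\mu_2\mu_3/2$, and cyclically. With $\Sigma=\sum_{k\ne l}\mu_k^2\pi_l^2$ we obtain

$$
{\Pr}_1=\sum_k(4\mu_k^2\pi_k^2-2\pi_k^4)\le4\Sigma+\tfrac16{\Pr}_3 .
$$

A draw containing both pairs of some pairing has no common jet. Such draws that use exactly the two pairings $k$ and $l$ have probability

$$
12(\mu_k^2\pi_l^2+\mu_l^2\pi_k^2)-24\pi_k^2\pi_l^2+12\mu_k\mu_l(\pi_k^2+\pi_l^2)\ge12(\mu_k^2\pi_l^2+\mu_l^2\pi_k^2).
$$

Thus $\Pr_0\ge\Pr_1+12\Sigma\ge4\Pr_1-\frac12\Pr_3$. It follows that $K(\Pr_1-\Pr_3)\le\Pr_0$, which is the second inequality.

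For the third, label the jets so that $|g_1|$ is largest, and reverse all signs if necessary so that $g_1\ge0$. We may then take $\delta_k=g_1+g_{k+1}$ with $\delta_1\ge\delta_2\ge\delta_3\ge0$. Since $\delta_1\le\min(e_1+e_2,\,e_3+e_4)\le1$, write $\delta_1=1-h$. If $h\ge1/4$, then $\sum\delta_k^4\le243/256<Z$. Otherwise we use

$$
\delta_1+\delta_2=g_1-g_4\le1+z_{14},\qquad\delta_1+\delta_3=g_1-g_3\le1+z_{13},\qquad\sum\delta_k=2g_1\le2,
$$

which follow from $e_i+e_j\le1+z_{ij}$ and $e_i\le1$. The function $\phi(\delta)=\delta^4-\max(\delta-h,0)^4$ is convex and increasing for $\delta\ge0$. Because $\delta_2\le1-h$ and $\delta_2+\delta_3\le1+h$,

$$
\delta_2^4+\delta_3^4-z_{14}^4-z_{13}^4\le\phi(\delta_2)+\phi(\delta_3)\le\phi(1-h)+\phi(2h)\le\phi(1)=1-\delta_1^4 .
$$

The last inequality is $15h^4\le12h^2-24h^3+14h^4$, which holds for $h\le1/4$. This completes the proof of (15).

Equation (10) can be evaluated completely when the jets form two back-to-back pairs, perpendicular to each other and to the beam. Such events pass the isolation cut of Ref. [5]. Rename the jets $1,\bar1$ (energy fraction $e$) and $2,\bar2$ (fraction $1-e$), and the beams $3,\bar3$. Put $w=e(1-e)$ and temporarily rescale the momenta so that

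$$
s_{k\bar k}=E_k^2,\qquad s_{kl}=s_{k\bar l}=s_{\bar k\bar l}=\tfrac12E_kE_l\quad(k\ne l),\qquad E=\frac{(e,\,1-e,\,-1)}{\sqrt{1-w}} .
$$

The numbers $\rho_k=1-E_k^2$ obey $\rho_1=-E_2E_3$ and its cyclic images, and $\sum\rho_k=\sum\rho_k^2=1$. Their product is $\Pi=-w^2/(1-w)^3$. By (5), a triple $\{l,\bar l,k\}$ has $s_J=\rho_k$ and $\mathbf m_J$ along the $k$th coordinate axis. The triple $\{1,2,3\}$ has $s_J=-1/2$ and $\mathbf m_J=(\rho_1,\rho_2,\rho_3)$. Exchanging $k\leftrightarrow\bar k$ reverses the $k$th component.

The orderings fall into five classes. In each, Eq. (9) shows that the diagonal of $\Pi T_\gamma$ has the form $\Delta\,(E_1,E_2,E_3)$. The entries are as follows, with $P_\gamma$ given up to a common phase.

| Class | Ordering | Number | $\Pi P$ | $\Delta$ | $\Pi T_{23}$ | $\Pi T_{31}$ | $\Pi T_{12}$ |
|---|---|---|---|---|---|---|---|
| I | $1\bar12\bar23\bar3$ | 8 | $-2(1-i)$ | $0$ | $2$ | $2$ | $2$ |
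| II | $1\bar132\bar2\bar3$ | 12 | $-4$ | $4E_3$ | $-4\rho_2$ | $4\rho_1$ | $4\rho_3$ |
| III | $1\bar123\bar2\bar3$ | 24 | $4(1-i)$ | $4E_1$ | $-4\rho_1$ | $4\rho_3-4$ | $4\rho_2-4$ |
| IV | $123\bar1\bar2\bar3$ | 4 | $-8$ | $0$ | $8\rho_1$ | $-8\rho_2$ | $8\rho_3$ |
| V | $12\bar13\bar2\bar3$ | 12 | $8i$ | $8E_2$ | $0$ | $8\rho_2$ | $0$ |

The other orderings follow by permuting and reversing axes. Under these operations $T$ transforms as a tensor, while $P$ is unchanged by rotations and conjugated by reflections. Products of different columns of $T$ cancel in the color sum, because they are odd under some reversal. The diagonal sum in (2), and the interference sum divided by pairs of classes, are then, with $\rho=\rho_3$:

| | Diagonal | I–V | II–III | II–IV | III–III | V–V |
|---|---|---|---|---|---|---|
| $\Pi P$ | $2048$ | $768$ | $-768$ | $768$ | $0$ | $768$ |
| $\Delta$ | $896$ | $0$ | $512$ | $0$ | $-256$ | $512$ |
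| $\Pi T_{12}$ | $224+256\rho+512\rho^2$ | $-256\rho$ | $512\rho^2-256\rho$ | $256\rho$ | $512\rho^2+256\rho$ | $-256\rho^2$ |

The first row reproduces the ratio $1+3/(2N^2)$ found for these directions in Ref. [10]. For $N=3$ and $\mathbf m_I=\mathbf n$, Eq. (10) becomes

$$
224F=100\Big[1-\sum E_k^2n_k^2+\tfrac14\big(\textstyle\sum E_kn_k^2\big)^2\Big]+\sum_{\rm cyc}(21+24\rho_3+64\rho_3^2)(1-n_1^2)(1-n_2^2).
$$

Its values along the $k$th axis and along $(\pm\rho_1,\pm\rho_2,\pm\rho_3)$ are

$$
F_k=\frac{46+99\rho_k+64\rho_k^2}{224},\qquad F_0=\frac{209+561\Pi+192\Pi^2}{224}.\tag{17}
$$

Returning to units $\hat s=1$, Eq. (4) reads

$$
\begin{aligned}
\hat\sigma(++)&=1+e^8+(1-e)^8+\tfrac14w^4+2(1-e)^4F_1+2e^4F_2,\\
\hat\sigma(+-)&=\tfrac14\big[e^4+(1-e)^4\big]+\tfrac14(1-w)^4F_0+2w^4F_3 ,
\end{aligned}\tag{18}
$$

and therefore

$$
8r=\frac{433-2598w+5038w^2-4289w^3+2460w^4-2221w^5+1881w^6}{433-2598w+6328w^2-8159w^3+6168w^4-2296w^5+252w^6}.\tag{19}
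$$

The denominator exceeds the numerator by $w^2(1290-3870w+3708w^2-75w^3-1629w^4)$, which is positive for $0<w\le1/4$. Hence $\hat a_{LL}>7/9$ on the whole family, and $\hat a_{LL}\to7/9$ when one pair becomes soft. At equal energies,

$$
\hat a_{LL}=\frac{2245307}{2566917}=0.8747\ldots
$$

The corresponding values for two and three equally spaced transverse jets are $7/9$ and $13/15$. At this point (14) gives $\hat a_{LL}>0.52$ with $K=13/4$. It gives $\hat a_{LL}>0.70$ when one uses the weighted mean of $U_\gamma$, which is $73/64$.

One can also consider widely separated jets. For two or three jets, $\hat a_{LL}$ vanishes when all of them approach the beam axis. Its numerator tends to $(1-\sum x_i^4)(1-\sum y_i^4)$, and on one side a single jet carries all the momentum. Four jets behave differently.

Let jets 1, 2 follow beam $a$ and jets 3, 4 follow beam $b$, with $z_{12}$ and $z_{34}$ of order $\zeta\to0$. Hold fixed the nonzero fractions $\omega_i$ of the respective beam momenta, and set $\omega_a=\omega_b=1$. Let the net transverse momentum of either pair obey $q_T^2=\chi\,z_{12}z_{34}$, with $\chi$ fixed. For $\{i,j,k\}=\{a,1,2\}$ and $\{i',j',k'\}=\{b,3,4\}$, the leading behavior of the invariants is

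$$
|s_{jk}|\simeq z_{12}\,\omega_i,\quad|s_{j'k'}|\simeq z_{34}\,\omega_{i'},\quad|s_{ii'}|\simeq|s_{jki'}|\simeq\omega_i\omega_{i'},\quad|s_{b34}|\simeq(1+\chi)z_{12}z_{34}.
$$

By (5), the nine vectors $\mathbf m_{jki'}$ merge into one vector $\mathbf n$, with $\mathbf n\cdot\mathbf m_{b34}=2u-1$ and $u=1/(1+\chi)$.

Orderings in which $b,3,4$ are consecutive have $|P_\gamma|\sim\zeta^{-2}$. All others are $O(\zeta^{-1})$, and no two dominant orderings are partners. By (12), the other orderings and all interference terms can be dropped. A dominant ordering has $\mathbf m_1=\mathbf m_{b34}$, $\mathbf m_2=\mathbf m_3=\mathbf n$ and $(u_1,u_2,u_3)=(1,u,u)$. For $\mathbf m_I=\pm\mathbf n$, Eq. (9) then gives

$$
|2\mathbf v_I^TQ_\gamma\mathbf v_I|=\frac{|\mathbf v_I\cdot\mathbf m_1|^2}{u}=1-u .
$$

Nine of the factors in (4) therefore tend to $F=\chi^2/(1+\chi)^2$. The tenth is bounded and multiplies $t_{34}^4\to0$.

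With $X=\omega_1^4+\omega_2^4$ and $Y=\omega_3^4+\omega_4^4$, we obtain $\hat\sigma(++)\to1+XY+(X+Y)F$ and $\hat\sigma(+-)\to X+Y+(1+XY)F$. Moreover $X=R(\cos\theta)$ and $Y=R(\cos\theta')$, where $\theta,\theta'$ are the polar angles of the jets in the two pair rest frames. For every $N$, therefore,

$$
\boxed{\;\hat a_{LL}\to\frac{1+2\chi}{1+2\chi+2\chi^2}\;\hat a^{(2)}_{LL}(\theta)\,\hat a^{(2)}_{LL}(\theta'),\qquad\chi=\frac{\hat s\,q_T^2}{M_{12}^2M_{34}^2},\;}\tag{20}
$$

where $M_{12}$ and $M_{34}$ are the pair masses. For balanced pairs at $90^\circ$ the limit is $49/81$. The product form describes two scatterings that share a nearly real polarized gluon. Back-to-back dijets similarly act as a gluon helicity analyzer in lepton scattering [12]. The window in $q_T$ narrows as the rapidity interval grows, so higher-order radiation should be important in any measurement of this effect.

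We close with the limits of these results. They concern the all-gluon subprocess at tree level, and say nothing about quark channels or transverse polarization. The amplitude bound (12) is sharp, but we do not claim this for (15), whose proof discards the positive terms $\tau_i^4F_{abi}$. Equation (15) guarantees $\hat a_{LL}\ge15/49$ for all transverse events, and a positive asymmetry when all partonic center-of-mass rapidities are at most $0.39$ in magnitude. It does not cover the full acceptance of Ref. [5] or establish the average value estimated there. Equations (4), (10) and (14) hold at every point of that acceptance and beyond it. Whether $\hat a_{LL}$ is positive throughout four-jet phase space is not settled here.
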